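\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\fp}{\mathrm{f.p.}\!\int}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vs}{\varsigma}
\newcommand{\bps}{\bar\psi}
\newcommand{\bch}{\bar\chi}

\begin{document}
\title{The second order stress energy tensor of charged blackfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we calculate the nonlinear stress energy tensor of asymptotically flat charged dilatonic black $p$-branes through second order in worldvolume derivatives. We obtain all fifteen second order transport coefficients, including the couplings to the worldvolume curvature. The result holds for any dilaton coupling and any non-extremal value of the charge, in $D=n+p+3$ dimensions with $n\geq3$. It covers the M2, M5, F1 and D1 to D4 branes. Earlier second order results were limited to zero charge or to the decoupling limit, and we recover them as limiting cases. Between these limits the pressure contains a term quadratic in the shear which neither limit shows. Finally, we find the sound dispersion relation to third order in the wavenumber, and we give in closed form the leading behaviour of the Gregory-Laflamme wavenumber at the charge where the instability ends.
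\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

At long wavelengths the motion of a thermal system is governed by its stress energy tensor. Thermodynamics fixes the perfect fluid part of this tensor. The terms with one derivative contain the viscosities. The terms with two derivatives describe relaxation, the energy cost of gradients, and the response to rotation and curvature.

Horizons are thermal systems, and in higher dimensions they can be extended. The blackfold approach treats a black brane as a fluid on its worldvolume~\cite{essentials}. For the charged branes of supergravity the perfect fluid tensor was given in~\cite{ehno}, and Amoozad and Sadeghi~\cite{as} extracted it from the near horizon geometry and the first law. The viscosities were found in~\cite{ceh} for neutral branes, in~\cite{ehr} for D3-branes, and by Di Dato, Gath and Pedersen~\cite{dgp} for the whole charged dilatonic family.

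At second order two limits are known. Caldarelli, Camps, Gout\'eraux and Skenderis~\cite{ccgs} obtained the neutral tensor by the AdS/Ricci-flat map, and its equilibrium part is discussed in~\cite{armas}. The near horizon limit of D$p$-branes is treated in~\cite{ks,wu}. In both limits the answer can be derived from the conformal fluid dual to AdS gravity~\cite{brsss,bhmr,blmms}. A brane with finite charge has two length scales and a speed of sound which depends on their ratio, so these maps do not apply to it. As far as we know, its stress tensor has not been calculated beyond first order.

Here we calculate it at second order. The result is given in Eqs.~(\ref{main1})--(\ref{main4}). As in~\cite{ceh,dgp,ccgs}, we keep the transverse sphere round and work order by order in the derivative expansion. We avoid constructing the general second order metric by studying three families of flows, which together fix every coefficient. For stationary flows we use the equilibrium partition function of~\cite{banerjee,jensen}. For homogeneous flows we read the pressure from the growth of the horizon. Eling and Oz~\cite{eo} used this idea for the bulk viscosity, and we carry it one order further. A flow with both shear and vorticity gives the last coefficient.

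The plan is the following. Section~\ref{general} fixes the notation and defines the stress tensor. Section~\ref{static} treats stationary flows. Section~\ref{dynamic} treats time dependent flows and ends with the full tensor. In section~\ref{limits} we take the neutral and near extremal limits. Section~\ref{stability} applies the result to stability, and section~\ref{conclusion} contains our conclusions.

\section{General properties of blackfolds}
\label{general}

We work in $D=n+p+3$ dimensions, with $p\geq1$ and $n\geq3$, and we write $m=n+1$. The action is
\begin{equation}
\frac{1}{16\pi G}\int d^Dx\sqrt{-g}\left(R-\frac12(\partial\phi)^2-\frac{e^{a\phi}F_{(p+2)}^2}{2(p+2)!}\right),\qquad a^2=\frac4N-\frac{2(p+1)n}{D-2},
\end{equation}
and we choose units with $\Omega_{n+1}/16\pi G=1$. All our configurations have $SO(n+2)$ symmetry and constant $p$-brane charge $Q$. The form field can then be eliminated. Its term in the Lagrangian is replaced by $-\frac12Q^2e^{-a\phi}\varrho^{-2m}$, where $\varrho$ is the radius of the sphere.

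The flat black brane is
\begin{equation}
\label{brane}
\begin{split}
ds^2&=H^{-\frac{Nn}{D-2}}\Big[-fdt^2+\sum_{i=1}^pdz_i^2+H^N\big(f^{-1}dr^2+r^2d\Omega_{n+1}^2\big)\Big],\qquad e^{2\phi}=H^{aN},\\
f&=1-y,\qquad H=1+hy,\qquad y=\frac{r_0^n}{r^n},\qquad h=\sinh^2\alpha .
\end{split}
\end{equation}
Its thermodynamical quantities are~\cite{ehno}
\begin{equation}
\label{thermo}
\begin{split}
T&=\frac{n}{4\pi r_0\cosh^N\alpha},\qquad s=4\pi r_0^{m}\cosh^N\alpha,\qquad Q=n\sqrt N\,r_0^n\sinh\alpha\cosh\alpha,\\
\varepsilon&=r_0^n(m+nNh),\qquad P=-r_0^n(1+nNh).
\end{split}
\end{equation}
We will use the abbreviations
\begin{equation}
\label{abbr}
\begin{split}
C&=2m-nN,\qquad \nu^2=\frac{n^2N}{mC},\qquad \xi=\frac{m}{m+Ch},\qquad x=\frac1{\cosh2\alpha},\\
\mu&=\frac{mx}{\xi}=m-\frac{nN}{2}(1-x),\qquad L=r_0^{n+2}\cosh^{2N}\alpha .
\end{split}
\end{equation}
The condition $a^2\geq0$ implies $C>0$. Since $Q$ is constant, the local state is labelled by the single variable $\vs=\ln s$. A prime always means $d/d\vs$ at fixed $Q$. From (\ref{thermo}),
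\begin{equation}
\label{primes}
(\ln r_0)'=\frac1\mu,\qquad h'=-\frac{nh(1+x)}{\mu},\qquad c_s^2=(\ln T)'=\frac n\mu-1=\frac{(nN-2)h-1}{m+Ch}.
\end{equation}

Now let $r_0$, the velocity $u^a$ and the worldvolume metric $\gamma_{ab}$ vary slowly. We require regularity on the future horizon, and the asymptotic value of the dilaton is zero. At large $r$ each worldvolume derivative enters the field equations with one extra power of $r$. The radial equations without such derivatives are solved, up to gauge, by series in $r^{-n}$. So through second order the fields are sums of terms
\begin{equation}
\label{series}
r^{\,j-qn},\qquad j=0,1,2,\qquad q=0,1,2,\dots,
\end{equation}
where a term with given $j$ contains at least $j$ derivatives. For $n\geq3$ the three series do not overlap, and no logarithms arise.

The $j=0$ series solves the radial equations by itself at each point. Its $q=0$ term is the boundary datum $\gamma_{ab}$, and its $q=1$ term defines $T^{ab}$ by the ADM formula for a flat brane. Equivalently, $T^{ab}$ is the term independent of $\varrho$ in the Brown-York tensor~\cite{by} of a surface of large constant $\varrho$, after the flat space term $2m\varrho^n\gamma^{ab}$ is subtracted. It is conserved by the momentum constraint. We will often use one consequence of (\ref{series}): boundary terms with $j=1$ or $j=2$ have no part independent of the cutoff, so they can be dropped.

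In the Landau frame, with $\Delta^{ab}=\gamma^{ab}+u^au^b$,
\begin{equation}
\label{landau}
T^{ab}=\varepsilon u^au^b+(P+\Pi)\Delta^{ab}+\pi^{ab},
\end{equation}
where $\pi^{ab}$ is transverse and traceless. We write $\cD=u\cdot\nabla$ and $\Delta_a^c\Delta_b^d\nabla_cu_d=\sigma_{ab}+\omega_{ab}+\theta\Delta_{ab}/p$, with $\sigma^2=\sigma_{ab}\sigma^{ab}$ and $\omega^2=\omega_{ab}\omega^{ab}$. Angular brackets denote the symmetric, transverse and traceless part. At first order $\pi_{ab}=-2\eta\sigma_{ab}$ and $\Pi=-\zeta\theta$, with~\cite{dgp}
\begin{equation}
\label{visc}
\eta=\frac{s}{4\pi},\qquad \frac{\zeta}{2\eta}=\frac1p+\frac1m-\nu^2(1-\xi^2).
\end{equation}
Our calculation will reproduce these values. Note that $L=n\eta/4\pi T$.

The reduced action is parity invariant. Modulo the ideal fluid equations there are then fifteen second order terms~\cite{romatschke,sb}, some of which vanish or become dependent for small $p$. Eight of them can be chosen freely in equilibrium,
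\begin{equation}
\label{eight}
\begin{gathered}
R_{\langle ab\rangle},\quad u^cu^dR_{c\langle ab\rangle d},\quad \omega_{\langle a}{}^c\omega_{b\rangle c},\quad \nabla_{\langle a}\vs\nabla_{b\rangle}\vs,\\
R,\quad u^au^bR_{ab},\quad \omega^2,\quad \Delta^{ab}\nabla_a\vs\nabla_b\vs ,
\end{gathered}
\end{equation}
where the curvature is that of $\gamma_{ab}$. The other seven vanish in equilibrium,
\begin{equation}
\label{seven}
\cD\sigma_{\langle ab\rangle},\quad \theta\sigma_{ab},\quad \sigma_{\langle a}{}^c\sigma_{b\rangle c},\quad \cD\theta,\quad \theta^2,\quad \sigma^2,\quad \omega_{\langle a}{}^c\sigma_{b\rangle c}.
\end{equation}
We assume $c_s^2\neq0$ in the derivation. The final formulae are regular at $c_s^2=0$ and hold there by continuity.

All the coefficients will be expressed through three integrals,
\begin{equation}
\label{integrals}
\begin{split}
J&=\fp r^{m}H^Ndr=-\frac{r_0^{n+2}}{n+2}\;{}_2F_1\Big(-N,-1-\frac2n;-\frac2n;-h\Big),\\
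J_\omega&=\fp y\,r^{m}H^Ndr=-\frac{r_0^{n+2}}{2}\;{}_2F_1\Big(-N,-\frac2n;1-\frac2n;-h\Big),\\
I&=\fp\Big(y\,r^{m}H^N-\frac{\eta^2}{r^{m}}\Big)\frac{dr}{f}.
\end{split}
\end{equation}
Radial integrals run from the horizon to a large cutoff, and f.p. selects the term independent of the cutoff. Integrating the derivatives of $r^{n+2}H^N$ and $r^{n+2}H^{N+1}$ gives
\begin{equation}
\label{parts}
nh\,\partial_hJ=(n+2)J+L,\qquad (n+2)J=(nN-2)hJ_\omega-(1+h)L,
\end{equation}
where $\partial_h$ is taken at fixed $r_0$. Together with (\ref{primes}), the first relation gives
\begin{equation}
\label{Jprime}
J'=-\frac{(n+2)xJ+(1+x)L}{\mu}.
\end{equation}

\section{Stationary expansion of charged blackfolds}
\label{static}

In this section we find the coefficients of (\ref{eight}). We take the worldvolume metric
\begin{equation}
\gamma_{ab}dx^adx^b=-e^{2w(z)}\big(dt+\mathcal A_i(z)dz^i\big)^2+\hat g_{ij}(z)dz^idz^j .
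\end{equation}
In equilibrium $u=e^{-w}\partial_t$ and $T=T_0e^{-w}$ with constant $T_0$. The vorticity is $\omega^2=\frac14e^{2w}\mathcal F_{ij}\mathcal F^{ij}$, where $\mathcal F=d\mathcal A$. Let $\mathcal W$ be the finite part of the on-shell action, with the Gibbons-Hawking term and the flat space subtraction included. By our definition of the stress tensor, $\delta\mathcal W=\frac12\int\sqrt{-\gamma}\,T^{ab}\delta\gamma_{ab}$.

We write (\ref{brane}) with $y$ as the radial coordinate. Then we replace $dt$ by $e^w(dt+\mathcal A)$ and $\delta_{ij}$ by $\hat g_{ij}$, and we let $r_0(z)$ and $h(z)$ be fixed by $T(z)$ and $Q$. The surface gravity is constant, so the Euclidean section of this configuration is smooth at $y=1$.

This configuration solves the field equations through first order. By rotation and time reversal symmetry, only the component $\mathcal E^y{}_i$ of the Einstein equations could fail at that order. The Bianchi identity gives $\partial_y(\sqrt{-g}\,\mathcal E^y{}_i)=0$ at first order, and $\sqrt{-g}\,\mathcal E^y{}_i$ vanishes at the smooth horizon. Hence the corrections begin at second order. They do not affect $\mathcal W$ at that order, because the action is stationary. So we only have to evaluate the action on the configuration itself.

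The terms without $z$ derivatives give $\int\sqrt{-\gamma}\,P$. For the others, consider a metric made of a block $G_{ij}dz^idz^j$ and orthogonal directions with scale factors $h_M$. Up to a total derivative, the terms of its Ricci scalar with $z$ derivatives are
\begin{equation}
R[G]+\Big(\sum_M\partial\ln h_M\Big)^2-\sum_M(\partial\ln h_M)^2,
\end{equation}
and the Kaluza-Klein field adds $\frac14h_t^2\mathcal F^2$. We put $Z=\frac N2\ln H$, $l=\ln r_0$ and $A=-nZ/(D-2)$. Then $G_{ij}=e^{2A}\hat g_{ij}$, $h_t=e^{A+w}\sqrt f$ and $\phi=aZ$. The remaining $n+2$ scale factors depend on $z$ through $e^{A+Z+l}$. After the Weyl rescaling to $\hat g$, the second order Lagrangian is $\sqrt{\hat g}\,e^wr^mH^Ndr$ times
\begin{equation}
\hat R+f\omega^2+\big(\partial w+2\partial Z+(n+2)\partial l\big)^2-(\partial w)^2-(n+2)(\partial Z+\partial l)^2+(D-2)(\partial A)^2-\frac{a^2}2(\partial Z)^2 .
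\end{equation}
The last two terms add up to $(n-2/N)(\partial Z)^2$, so this expression equals
\begin{equation}
\label{lag}
\hat R+f\omega^2+2\partial w\cdot\partial\big(2Z+(n+2)l\big)+2\Big(1-\frac1N\Big)(\partial Z)^2+2(n+2)\partial Z\cdot\partial l+m(n+2)(\partial l)^2 .
\end{equation}

At fixed $y$ the measure $r^mH^Ndr$ is proportional to $e^{2Z+(n+2)l}$. So the first three terms of (\ref{lag}) integrate to $J\hat R+(J-J_\omega)\omega^2+2\partial w\cdot\partial J$. The worldvolume curvature is $R=\hat R+\omega^2-2e^{-w}\hat\nabla^2e^w$, so these terms are equivalent to $JR-J_\omega\omega^2$. The last three terms integrate to $K(\partial\vs)^2$, with
\begin{equation}
\label{K}
\begin{split}
K&=\frac12h'^2\partial_h^2J+(n+2)h'l'\partial_hJ+m(n+2)l'^2J\\
&=\frac{(n+2)x(x-n)J+(1+x)(x-\mu)L}{\mu^2}.
\end{split}
\end{equation}
In the second line we used (\ref{primes}) and (\ref{parts}). Therefore
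\begin{equation}
\label{W}
\mathcal W=\int\sqrt{-\gamma}\,\Big[P+JR+K(\nabla\vs)^2-J_\omega\omega^2\Big].
\end{equation}

Let $\mathcal W_2$ be the second order part of (\ref{W}). Its variation at fixed $\vs$ gives
\begin{equation}
\begin{split}
t_{ab}={}&2\big(\nabla_a\nabla_bJ-JR_{ab}-K\nabla_a\vs\nabla_b\vs\big)+\gamma_{ab}\big(JR-2\Box J+K(\nabla\vs)^2\big)\\
&+J_\omega\big(4\omega_a{}^c\omega_{bc}-\omega^2\Delta_{ab}+3\omega^2u_au_b\big),
\end{split}
\end{equation}
up to a heat flux, which is absorbed in $u^a$. The variable $\vs$ also changes, by $\delta\vs=-\delta w/c_s^2$, and this adds $c_s^{-2}(-\gamma)^{-1/2}\delta\mathcal W_2/\delta\vs$ to the energy density. To reach the Landau frame we subtract $c_s^2$ times the correction of the energy density from the pressure. The second order stresses in equilibrium are then
\begin{equation}
\label{piW}
\pi^{W}_{ab}=2\nabla_{\langle a}\nabla_{b\rangle}J-2JR_{\langle ab\rangle}-2K\nabla_{\langle a}\vs\nabla_{b\rangle}\vs+4J_\omega\,\omega_{\langle a}{}^c\omega_{b\rangle c},
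\end{equation}
\begin{equation}
\label{PiW}
\begin{split}
\Pi^{W}={}&2\Big(\frac{\Delta^{ab}}p-c_s^2u^au^b\Big)\big(\nabla_a\nabla_bJ-JR_{ab}-K\nabla_a\vs\nabla_b\vs\big)\\
&+(1+c_s^2)\big(JR-2\Box J+K(\nabla\vs)^2\big)-J'R+K'(\nabla\vs)^2+2K\Box\vs\\
&+\Big[J_\omega'-\Big(1-\frac4p+3c_s^2\Big)J_\omega\Big]\omega^2 .
\end{split}
\end{equation}
These covariant expressions are defined for any flow. The true second order stresses can differ from them only by the seven terms (\ref{seven}).

\section{Time dependent expansion of charged blackfolds}
\label{dynamic}

\subsection{Homogeneous flows}

We now put the fluid at rest in the metric $-dt^2+\sum_ie^{2\bar b_i(t)}dz_i^2$. At any instant $\theta$, the eigenvalues of $\sigma_{ab}$ and their time derivatives are arbitrary. So these flows determine the first six terms of (\ref{seven}).

We write the bulk metric as
\begin{equation}
ds^2=e^{-2B/m}\big(-E^2g\,dv^2+2E\,dv\,d\rho+\rho^2d\Omega_{n+1}^2\big)+\sum_ie^{2b_i}dz_i^2,\qquad g=1-\frac{M}{m\rho^n},
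\end{equation}
where $B=\sum_ib_i$ and all functions depend on $v$ and $\rho$. The bracket is the Einstein frame metric in $n+3$ dimensions. The scalar kinetic term is $\sum_i(\partial b_i)^2+(\partial B)^2/m+\frac12(\partial\phi)^2$. We choose orthonormal fields $\Phi=(\psi,\chi)$, where $\chi$ has $p$ components and
\begin{equation}
2\lambda\psi=\frac{2nB}{m}-a\phi,\qquad \lambda^2=\frac{a^2}2+\frac{n^2p}{m(D-2)}=\frac{C}{mN},\qquad \nu=\frac{n}{m\lambda}.
\end{equation}
The matter Lagrangian becomes $-(\partial\Phi)^2-U$, with $U=\frac12Q^2e^{2\lambda\psi}\rho^{-2m}$. With a dot for $\partial_v$, the field equations are
\begin{gather}
\partial_\rho\ln E=\frac\rho m(\partial_\rho\Phi)^2,\qquad \partial_\rho M=\rho^m\big[g(\partial_\rho\Phi)^2+U\big],\label{radial}\\
E\dot M=2\dot\Phi\cdot\mathcal P,\qquad \mathcal P\equiv\rho^m(\dot\Phi+Eg\,\partial_\rho\Phi),\label{flux}\\
\mathcal L[\Phi]\equiv\partial_\rho(\rho^mEg\,\partial_\rho\Phi)-\frac12E\rho^m\frac{\partial U}{\partial\Phi}=-2\rho^{m/2}\partial_\rho\big(\rho^{m/2}\dot\Phi\big).\label{wave}
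\end{gather}

A bar will denote the term independent of $\rho$ at infinity. We have $\bar E=1$, $\bar\phi=0$, $\bps=\nu\bar B$ and $dt=e^{-\bar B/m}dv$. By rescaling the $z_i$ we can set $\bar B=0$ at the instant of interest. At that instant
\begin{equation}
\label{dict}
\dot\bps=\nu\theta,\qquad \dot\bch^2+\dot\bps^2=\sigma^2+\Big(\frac1p+\frac1m\Big)\theta^2,\qquad \varepsilon=\bar M,\qquad \pi_i=-2\bar{\mathcal P}_i .
\end{equation}
Here $\pi_i$ are the eigenvalues of $\pi^a{}_b$, and $\mathcal P_i$ belongs to the traceless part of $b_i$, which is contained in $\chi$.

The static solution is (\ref{brane}), with $Qe^{\lambda\bps}$ in place of $Q$. In the present variables $\chi$ is constant and
\begin{equation}
\label{stat}
\begin{gathered}
\rho^m=r^mH^{N/2},\qquad \psi=\bps-\frac{\lambda N}2\ln H,\qquad \rho^mEg\,\partial_\rho=r^mf\,\partial_r,\qquad E=\frac{H^{C/2m}}{V},\\
V=1+\frac{Chy}{2m}=\frac{1-\beta f}{1-\beta},\qquad \beta=\frac{1-\xi}{1+\xi},\qquad \rho\,\partial_\rho\psi=m\nu\Big(1-\frac1V\Big).
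\end{gathered}
\end{equation}
We need its change with $\bps$ at fixed $\rho$ and fixed horizon radius $\rho_h$. Holding $r^mH^{N/2}$ fixed makes $\delta\ln H$ proportional to $y/V$. At the horizon, (\ref{thermo}) gives $\delta\ln(1+h)=2\lambda h\xi\,\delta\bps$. Hence
\begin{equation}
\label{X}
X\equiv\frac{\partial\psi}{\partial\bps}=\xi\,\frac{1+\beta f}{1-\beta f},\qquad \frac{\partial\ln E}{\partial\bps}=-\nu\Big(1-\frac1V\Big)(1-X).
\end{equation}
For any small change of the profile at fixed $\rho_h$, the second equation of (\ref{radial}) integrates to $\delta M=2\rho^mg\,\partial_\rho\psi\,\delta\psi$. It follows that
\begin{equation}
\label{Eg}
\frac{\partial\ln g}{\partial\bps}=-\frac{2\rho}{m}X\partial_\rho\psi,\qquad \frac{\partial\ln(Eg)}{\partial\bps}=-\frac{2\nu\beta(1-f)(1-\beta^2f)}{(1+\beta)(1-\beta f)^2}.
\end{equation}
At $f=0$ the last formula gives $\partial\ln T/\partial\bps=-\nu(1-\xi)$.

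\subsection{First order fields and the shear stress}

Let $\rho_h(v)$ be the apparent horizon, where $g=0$. We put $\eta=\rho_h^m$ and $S=4\pi\eta$, and a subscript $h$ denotes a value at the horizon. Differentiating $M(v,\rho_h)=m\rho_h^n$ and using (\ref{radial}) and (\ref{flux}), we obtain the exact relation
\begin{equation}
\label{area}
\hat T\dot S=2\eta\,(\dot\Phi)_h^2,\qquad \hat T=\frac{E_h}{4\pi}\Big(\frac n{\rho_h}-\frac{\rho_hU_h}{m}\Big).
\end{equation}
So $\dot\rho_h$ is of second order. On each slice of constant $v$ we expand around the static solution $\Phi_0$ which has the same $\rho_h$ and $\bar\Phi$. For this solution $\hat T=T$.

We eliminate $E$ and $M$ by (\ref{radial}). This gives $\partial_\rho(\rho^mEg)=E(\rho^ng+n\rho^n-\rho^{m+1}U/m)$, in which no derivative of $\Phi$ appears. So the linearization of $\mathcal L$ is $\partial_\rho(\rho^mEg\,\partial_\rho\delta\Phi)$ plus a potential term for $\delta\psi$. We do not need the potential, because $X$ is a zero mode. The operator therefore maps $XG$ to $X^{-1}\partial_\rho(\rho^mEgX^2\partial_\rho G)$.

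We write the first order corrections as $\psi_1=XG_1\dot\bps$ and $\chi_1=G_0\dot\bch$. Equation (\ref{wave}) says that $\rho^mX^2(Eg\,\partial_\rho G_1+1)$ is independent of $\rho$. The same holds for $G_0$, with $X$ replaced by one. Regularity at the horizon fixes the constants,
\begin{equation}
\label{G}
\partial_rG_0=\frac{\eta-\rho^m}{r^mf},\qquad \partial_rG_1=\frac{\eta\xi^2/X^2-\rho^m}{r^mf},\qquad \bar G_0=\bar G_1=0 .
\end{equation}
Since $\eta\,dr/r^m=df/4\pi T$, the difference of these functions is elementary,
\begin{equation}
\label{diff}
d(G_1-G_0)=-\frac{\beta}{\pi T}\frac{df}{(1+\beta f)^2},\qquad G_{1h}-G_{0h}=\frac{1-\xi}{2\pi T}.
\end{equation}

For the fields $\chi$, equation (\ref{wave}) reads $\partial_\rho\mathcal P=-\rho^m\partial_\rho\dot\chi$, with $\mathcal P_h=\eta(\dot\chi)_h$. We insert $\chi=\bch+G_0\dot\bch$ and integrate from the horizon. Through second order,
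\begin{equation}
\bar{\mathcal P}=\eta\dot\bch+\frac d{dv}\big(I_0\dot\bch\big),\qquad I_0=\fp\frac{\rho^{2m}-\eta^2}{r^mf}\,dr=I+J .
\end{equation}
Lengths in the reduced metric are $e^{\bar B/m}$ times those in $D$ dimensions, and $I_0\dot\bch$ has the dimension of a length to the power $m$. So the worldvolume stress is
\begin{equation}
\label{shear}
\pi_{ab}=-2\eta\sigma_{ab}-2(\cD+\theta)(I_0\sigma_{ab}).
\end{equation}

\subsection{The pressure}

The conservation of (\ref{landau}) gives
\begin{equation}
\label{balance}
-\Pi\theta-\pi^{ab}\sigma_{ab}=T\nabla_a(su^a).
\end{equation}
To find $\Pi$ at second order we therefore need the growth of the fluid entropy $S_F=se^{\bar B}$ at third order. In the Landau frame $S_F$ is the entropy of the static solution with mass $\bar M$. So $S_F=S+M_2/T$, where $M_2$ is the excess of $\bar M$ over the mass of $\Phi_0$. We will see that $M_2$ and $\dot S$ both follow from the first order fields.

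At fixed $\rho_h$ and $\bar\Phi$, the equations (\ref{radial}) make $\bar M$ a functional of the profile $\Phi(\rho)$. We vary the second equation and use $E$ as an integrating factor. This gives $\delta\bar M=-2\,\fp\delta\Phi\cdot\mathcal L[\Phi]\,d\rho$, with no horizon term because $g_h=0$. Since $\mathcal L[\Phi_0]=0$, the excess is quadratic in $\Phi_1$. By (\ref{wave}),
\begin{equation}
M_2=2\,\fp\rho^{m/2}\Phi_1\cdot\partial_\rho\big(\rho^{m/2}\dot\Phi_0\big)d\rho=\fp\Big[\dot\bch^2G_0\,\partial_\rho\rho^m+\dot\bps^2G_1\,\partial_\rho(\rho^mX^2)\Big]d\rho .
\end{equation}
We integrate by parts and use (\ref{G}), with the result
\begin{gather}
M_2=I_0\dot\bch^2+I_1\dot\bps^2-2\eta\big(G_{0h}\dot\bch^2+G_{1h}\xi^2\dot\bps^2\big),\label{M2}\\
I_1=\fp\Big(\rho^{2m}X^2-\frac{\eta^2\xi^4}{X^2}\Big)\frac{dr}{r^mf}.
\end{gather}
From (\ref{X}) we have $X^2=\xi^2+(1-\xi^2)f/V^2$, and hence
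\begin{equation}
I_1=\xi^2I_0+\eta\xi^2(G_{1h}-G_{0h})+(1-\xi^2)\,\fp\frac{r^mH^N}{V^2}\,dr .
\end{equation}
The last integral is reduced by the identity $\partial_r(r^{n+2}H^N/V)=2mr^mH^{N-1}-nr^mH^N/V^2$. We find
\begin{equation}
\label{I1}
I_1=\xi^2I_0+\frac2n(1-\xi^2)\Big[\xi L+mJ-\frac{m}{nN}\big((n+2)J+L\big)\Big].
\end{equation}

Next we expand both sides of (\ref{area}). The first order change of $\ln E_h$ is
\begin{equation}
\delta\ln E_h=-\dot\bps\;\fp\frac{2\rho}{m}\,\partial_\rho\psi_0\,\partial_\rho(XG_1)\,d\rho .
\end{equation}
By (\ref{radial}) and (\ref{Eg}), the integrand equals $G_1\partial_\rho(\partial_{\bps}\ln E)-(\partial_{\bps}\ln g)\,\partial_\rho G_1$. We integrate the first term by parts and add the change of $U_h$. This gives
\begin{equation}
\label{That}
\ln\frac{\hat T}{T}=G_{1h}\frac{\dot T}{T}+\fp\partial_v\ln(Eg)\,\partial_\rho G_1\,d\rho=G_{1h}\frac{\dot T}T+\dot G_{0h}+Y .
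\end{equation}
In the last step we wrote $G_1=G_0+(G_1-G_0)$ and used $\partial_\rho G_0=(\eta\rho^{-m}-1)/(Eg)$. From (\ref{Eg}) and (\ref{diff}), the remainder is
\begin{equation}
Y=\frac{2\beta^2\nu\dot\bps}{\pi T(1+\beta)}\int_0^1\frac{(1-f)(1-\beta^2f)}{(1-\beta^2f^2)^2}\,df=\frac{\beta^2\nu\dot\bps}{\pi T(1+\beta)} .
\end{equation}

The time derivatives of the scalars at the horizon are, through second order,
\begin{equation}
\label{vel}
\begin{split}
(\dot\chi)_h&=\dot\bch+\frac d{dv}\big(G_{0h}\dot\bch\big),\\
(\dot\psi)_h&=\xi\dot\bps+\frac d{dv}\big(G_{1h}\xi\dot\bps\big)+\frac{\nu\beta\xi}{2\pi T}\,\Sigma,\qquad \Sigma\equiv\dot\bch^2+\xi^2\dot\bps^2 .
\end{split}
\end{equation}
The last term of $(\dot\psi)_h$ is $\dot\rho_h\,\partial\psi_0/\partial\rho_h$. To obtain it, note that $\psi_0-\bps$ depends only on $\rho/\rho_h$ and $Qe^{\lambda\bps}/\rho_h^n$. So $(\rho_h\partial_{\rho_h}+\rho\,\partial_\rho)\psi_0=m\nu(1-X)$, and at the horizon $\rho_h\partial_{\rho_h}\psi_0=m\nu(1-\xi-\beta)=m\nu\beta\xi$. Also $\dot\rho_h/\rho_h=\Sigma/(2\pi mT)$ by (\ref{area}).

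We insert (\ref{That}) and (\ref{vel}) in (\ref{area}),
\begin{equation}
\begin{split}
\frac{T\dot S}{2\eta}={}&\Sigma\Big[1+\frac{\beta\xi^2\nu\dot\bps}{\pi T}-Y-G_{1h}\frac{\dot T}T\Big]+\big(\dot G_{1h}-\dot G_{0h}\big)\xi^2\dot\bps^2\\
&+\frac d{dv}\big(G_{0h}\dot\bch^2+G_{1h}\xi^2\dot\bps^2\big).
\end{split}
\end{equation}
When we add $T\,d(M_2/T)/dv$ to $T\dot S$, the second line cancels and only the difference $G_{1h}-G_{0h}$ remains. We use (\ref{diff}), $\dot T/T=-(1-\xi)\nu\dot\bps$, and the identity
\begin{equation}
2\beta\xi^2-\frac{2\beta^2}{1+\beta}+(1-\xi)^2=\xi(1-\xi).
\end{equation}
The growth of the fluid entropy through third order is then
\begin{equation}
\label{growth}
T\dot S_F=2\eta\Sigma+\frac{\eta}{\pi T}\Big[\xi(1-\xi)\nu\dot\bps\,\Sigma-\xi^2\dot\xi\,\dot\bps^2\Big]+T\frac d{dv}\left(\frac{I_0\dot\bch^2+I_1\dot\bps^2}{T}\right).
\end{equation}

By (\ref{dict}), $2\eta\Sigma=2\eta\sigma^2+\zeta\theta^2$, where $\zeta$ is the known value (\ref{visc}). The quantity under the last derivative in (\ref{growth}) again scales with $e^{\bar B}$. Using $\cD\vs=-\theta$ at leading order, we bring (\ref{balance}) to the form
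\begin{equation}
\label{work}
\begin{split}
-\Pi\theta-\pi^{ab}\sigma_{ab}={}&2\eta\sigma^2+\zeta\theta^2+\frac{4L\nu^2}{n}\,\theta\Big[\xi(1-\xi)\Big(\sigma^2+\frac{\zeta}{2\eta}\theta^2\Big)+\xi^2\xi'\theta^2\Big]\\
&+\big(\cD+(1+c_s^2)\theta\big)\big(I_0\sigma^2+I_B\theta^2\big),
\end{split}
\end{equation}
where $I_B=(\zeta/2\eta)I_0+\nu^2(I_1-\xi^2I_0)$. Equations (\ref{shear}) and (\ref{work}) determine $\Pi$.

We must still subtract the part which is already contained in (\ref{piW}) and (\ref{PiW}). For the present flows $R_{\langle ab\rangle}=(\cD+\theta)\sigma_{ab}$, $\Delta^{ab}R_{ab}=\cD\theta+\theta^2$ and $u^au^bR_{ab}=-\cD\theta-\sigma^2-\theta^2/p$. Direct substitution gives $\pi^W_{ab}=-2(\cD+\theta)(J\sigma_{ab})$ and
\begin{equation}
-\Pi^W\theta-\pi^W_{ab}\sigma^{ab}=\big(\cD+(1+c_s^2)\theta\big)\Big(J\sigma^2+\Big[2J'-K-\frac{p-1}{p}J\Big]\theta^2\Big).
\end{equation}
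So the differences $\pi-\pi^W$ and $\Pi-\Pi^W$ obey (\ref{shear}) and (\ref{work}) with the replacements
\begin{equation}
\label{replace}
I_0\to I,\qquad I_B\to I_\theta\equiv I_B+\frac{p-1}{p}J-2J'+K .
\end{equation}

\subsection{Shear together with vorticity}

Only the last term of (\ref{seven}) is left. We put the fluid at rest in the metric
\begin{equation}
-(dt+\mathcal A)^2+\big(\delta_{ij}+2\bch_{ij}(t)\big)dz^idz^j,\qquad \mathcal A=\frac12\mathcal F_{ij}z^idz^j,
\end{equation}
with constant $\mathcal F_{ij}$ and traceless $\bch_{ij}$. We keep the terms which are at most linear in each of $\mathcal F$ and $\bch$. Constant $r_0$ then solves the fluid equations. In the bulk we start from the homogeneous solution found above, and we replace $dv$ by $dv+\mathcal A$. This configuration is still homogeneous, so it is enough to check the field equations at $z=0$, where $\mathcal A$ vanishes.

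By rotation symmetry, the replacement can produce only a term of the form $\mathcal F_{k(i}\chi_{j)k}$ in the $ij$ component of the Ricci tensor. One of the two derivatives acts on $\mathcal A$, and the other acts in the $(v,r)$ plane. The form $\mathcal A$ enters the metric only when multiplied by the vector $\partial_v$. Covariance in the $(v,r)$ plane therefore forces the second derivative to be contracted with $\partial_v$, which is a symmetry of the background. So the new term is $\mathcal F_{k(i}\partial_v\chi_{j)k}$ times a numerical constant. No warp factor appears, because $R_{ij}$ is unchanged by a constant rescaling of the metric.

The same formula applies to the product of the worldvolume with a line. Hence, at second order in derivatives, the new term equals the $\mathcal F\bch$ term of the worldvolume Ricci tensor, which we call $R^{\times}_{ij}$. The traceless Einstein equation then requires a correction $\delta\chi_{ij}$ with
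\begin{equation}
\partial_r\big(r^mf\,\partial_r\delta\chi_{ij}\big)=r^mH^NR^{\times}_{ij}.
\end{equation}
The regular solution adds $-2JR^\times_{ij}$ to the stress. Since $R_{\langle ij\rangle}=\partial_t^2\bch_{ij}+R^\times_{ij}$ and $\sigma_{ij}=\partial_t\bch_{ij}$, we obtain
\begin{equation}
\pi_{ij}=-2\eta\sigma_{ij}-2I\,\partial_t\sigma_{ij}-2JR_{\langle ij\rangle}.
\end{equation}
The last term is $\pi^W_{ij}$. The derivative $\partial_t\sigma_{ij}$ is the Lie derivative along $u$, which at this order equals $\cD\sigma_{ij}+2\omega_{\langle i}{}^k\sigma_{j\rangle k}$. This fixes the last coefficient. The corresponding relation for asymptotically AdS$_5$ backgrounds was found by Kleinert and Probst~\cite{kp}, following~\cite{hy}.

\subsection{The stress energy tensor}

We can now collect the results. Through second order, the stress energy tensor of the charged blackfold is (\ref{landau}) with
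\begin{align}
\pi_{ab}&=-2\eta\sigma_{ab}-2I\big(\cD\sigma_{\langle ab\rangle}+2\omega_{\langle a}{}^c\sigma_{b\rangle c}\big)-2(I-I')\,\theta\sigma_{ab}+\pi^W_{ab},\label{main1}\\
\Pi&=-\zeta\theta-2I_\theta\,\cD\theta-A_\sigma\sigma^2-A_\theta\theta^2+\Pi^W .\label{main2}
\end{align}
Here $\pi^W_{ab}$ and $\Pi^W$ are given by (\ref{piW}) and (\ref{PiW}), the integrals $I$, $J$, $J_\omega$ by (\ref{integrals}), and $K$ by (\ref{K}). Inserting (\ref{Jprime}), (\ref{K}) and (\ref{I1}) in (\ref{replace}) gives
\begin{equation}
\label{main3}
I_\theta=\frac{\zeta}{2\eta}I+\frac{x}{\mu^2}\Big\{(n+2)\big[2\mu-n+(n+2)x\big]J+\big[n+2-nx+2m\xi\big]L\Big\}.
\end{equation}
From (\ref{shear}) and (\ref{work}) we read off
\begin{equation}
\label{main4}
\begin{split}
A_\sigma&=I'-(1-c_s^2)I+\frac{4L\nu^2}{n}\,\xi(1-\xi),\\
A_\theta&=(1+c_s^2)I_\theta-I_\theta'+\frac{4L\nu^2}{n}\Big[\frac{\zeta}{2\eta}\,\xi(1-\xi)+\xi^2\xi'\Big].
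\end{split}
\end{equation}

\section{Neutral and near extremal blackfolds}
\label{limits}

The single branes of string theory and M-theory have $N=1$. In this case the integrals are
\begin{equation}
\label{N1}
\frac{J}{r_0^{n+2}}=-\frac1{n+2}-\frac h2,\qquad \frac{J_\omega}{r_0^{n+2}}=\frac{h}{n-2}-\frac12,\qquad \frac{I}{r_0^{n+2}}=-\frac12-\frac{1+h}{n}\,\mathsf H_{-2/n},
\end{equation}
where $\mathsf H_z$ is the harmonic number. We compare with earlier work in two limits. The first is the neutral limit $h=0$, where we define $d=-n$. The second is the near extremal limit $h\to\infty$ of (\ref{N1}), where we define $d=2n/(n-2)$. With $b=d/4\pi T$, both limits give
\begin{equation}
\label{conf}
\begin{gathered}
c_s^2=\frac1{d-1},\qquad J=-\frac{\eta b}{d-2},\qquad J_\omega=\frac{\eta b}2,\qquad I=-\frac{\eta b}{d}\,\mathsf H_{2/d-1},\\
K=J',\qquad I_\theta=\Big(\frac1p-c_s^2\Big)I,\qquad A_\theta=2c_s^2I_\theta,\qquad A_\sigma=0 .
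\end{gathered}
\end{equation}
For the D3, M2 and M5 branes $d=p+1$, and $\Pi$ vanishes. The ideal fluid equations and the Ricci identity for $u^a$ turn (\ref{main1}) into
\begin{equation}
\begin{split}
\pi_{ab}={}&-2\eta\sigma_{ab}-2I\Big(\cD\sigma_{\langle ab\rangle}+\frac{\theta\sigma_{ab}}{p}+2\omega_{\langle a}{}^c\sigma_{b\rangle c}\Big)\\
&+2\eta b\Big(\cD\sigma_{\langle ab\rangle}+\frac{\theta\sigma_{ab}}p+\sigma_{\langle a}{}^c\sigma_{b\rangle c}+C_{acbd}u^cu^d\Big),
\end{split}
\end{equation}
where $C_{abcd}$ is the Weyl tensor. This is the AdS result of~\cite{blmms}. For $d\neq p+1$, the values (\ref{conf}) give its generalized dimensional reduction. This is the tensor of~\cite{ks} for D$p$-branes and the tensor of~\cite{ccgs} for neutral branes.

Between the limits this conformal structure is lost. For example, for $N=1$ equation (\ref{main4}) gives
\begin{equation}
A_\sigma=-\frac{nh\,\big[n-3+(n-2)h\big]}{\big[n+1+(n+2)h\big]^2}\;r_0^{n+2},
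\end{equation}
and the ratio $A_\sigma/L$ vanishes only at the two ends. We can also pass to the basis (\ref{eight}), (\ref{seven}), where the coefficients of $R_{\langle ab\rangle}$ and $\cD\sigma_{\langle ab\rangle}$ are usually called $\kappa$ and $2\eta\tau_\pi$. Then $\kappa=-2J$ and $\eta\tau_\pi=-I-J'/c_s^2$. For the asymptotically flat D3-brane,
\begin{equation}
\kappa=r_0^6\Big(\frac13+h\Big),\qquad \tau_\pi=\frac1{2\pi T}\left[\frac{(1+2h)^2}{(1+h)(2h-1)}-\ln2\right].
\end{equation}
At large $h$ these become the values $\eta/\pi T$ and $(2-\ln2)/2\pi T$ of~\cite{brsss,bhmr}. The pole at $h=1/2$ comes from the change of basis, which divides by $c_s^2$. The stress tensor itself is regular there.

The terms in square brackets in (\ref{growth}) drop out in both limits, so we check them separately. For $N=1$ the system (\ref{radial})--(\ref{wave}) also describes a neutral brane which moves with rapidity $\alpha$ along a circle of length $e^{c(t)}$, where $\bps=-\lambda c$. Up to a total derivative, the neutral fluid produces entropy at the rate
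\begin{equation}
\label{boosted}
\dot S=\frac{S}{2\pi T}\Big[\dot\bch^2+\lambda^2\Big(\dot c+\frac{d\ln\cosh\alpha}{dt}\Big)^2\Big],
\end{equation}
with $T\propto(\cosh\alpha)^{-n/m}$ at fixed $S$ and $c$. For the ideal fluid, momentum conservation gives $d\ln\cosh\alpha/dt=-(1-\xi)\dot c$. The viscous stress shifts $\ln\cosh\alpha$ by $\xi(1-\xi)\dot c/2\pi T$, and the heating adds $-\frac{n}{n+2}(1-\xi)\dot S/S$ to its rate of change. With these two corrections, (\ref{boosted}) reproduces both terms of the square bracket for every $\alpha$.

\section{Phase transition and stability}
\label{stability}

In~\cite{as} it was concluded, from $\partial P/\partial r_0\neq0$, that charged and neutral blackfolds are stable and have no critical point. However, a fluctuation of the brane keeps $Q$ fixed, and then $P'=Ts\,c_s^2$. By (\ref{primes}) this is negative unless $(nN-2)\sinh^2\alpha\geq1$, as was noted in~\cite{ehno,dgp}. An imaginary speed of sound is the long wavelength form of the Gregory-Laflamme instability~\cite{gl}, in line with the conjecture of Gubser and Mitra~\cite{gm}. First order hydrodynamics locates the critical charge, but it has no static mode with $k\neq0$. The second order terms supply this mode.

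We take a flat worldvolume and a longitudinal perturbation proportional to $e^{\Omega t+ikz}$. Energy conservation gives $\theta=-\Omega\,\delta\vs$. From (\ref{main1}) and (\ref{main2}),
\begin{equation}
\delta T_{zz}=\Big[Ts\,c_s^2+\Gamma\Omega+2\big(I_L+J'-K\big)\Omega^2-2\big(K-c_s^2J'\big)k^2\Big]\delta\vs,
\end{equation}
where $\Gamma=\zeta+2\eta(p-1)/p$ and $I_L=I_\theta+I(p-1)/p$. Momentum conservation gives $Ts\,\Omega^2\delta\vs=-k^2\delta T_{zz}$. Up to terms of higher order in $k$, the dispersion relation is
\begin{equation}
\label{disp}
\Omega^2+\frac{\Gamma}{Ts}\,k^2\Omega+c_s^2k^2-\frac{2}{Ts}\Big[(1-c_s^2)K+c_s^2I_L\Big]k^4=0 .
\end{equation}
For $c_s^2\neq0$ this determines $\Omega$ through order $k^3$. For $h=0$ and $r_0=1$ it gives
\begin{equation}
\Omega=\frac{k}{\sqrt m}-\frac{n+2}{nm}k^2+\frac{(n+2)\big(2-n+2\mathsf H_{-1-2/n}\big)}{2n^2m^{3/2}}k^3,
\end{equation}
which agrees with the neutral result of~\cite{ccgs}.

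Now let $nN>2$. At the critical point $h=1/(nN-2)$, $\mu=n$ and $x=1-2/(nN)$. Equations (\ref{K}) and (\ref{parts}) give
\begin{equation}
K=-\frac{x(n-x)}{n^2}\big[J_\omega+(1+h)L\big].
\end{equation}
This is always negative. Indeed $J_\omega=-\frac12r_0^{n+2}+r_0^n\int_{r_0}^\infty r(H^N-1)\,dr>-\frac12r_0^{n+2}$, while $L>r_0^{n+2}$. So close to the critical point the $k^4$ term of (\ref{disp}) is stabilizing. For $c_s^2\geq0$ both roots decay. For small negative $c_s^2$, one root grows precisely when $0<k<k_{GL}$, where to leading order in $c_s^2$
\begin{equation}
\label{kGL}
k_{GL}^2=\frac{Ts\,c_s^2}{2K}=\frac{n^3r_0^n\,(-c_s^2)}{2x(n-x)\big[J_\omega+(1+h)L\big]} .
\end{equation}
Since $k_{GL}r_0\to0$ at the critical point, this whole band lies in the range of the derivative expansion. For $N=1$,
\begin{equation}
k_{GL}^2r_0^2=\frac{n^3(n-2)}{n^2-n+2}\,(-c_s^2).
\end{equation}
The coefficient is $27$ for the M2-brane, $64/7$ for the D3-brane and $27/8$ for the M5-brane. The square root vanishing of $k_{GL}$ was observed numerically in~\cite{go,mk}, and (\ref{kGL}) gives its amplitude for the whole family.

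This formula can be tested without hydrodynamics. For the non-dilatonic string, $p=1$ and $N=1+2/n$, Miyamoto reduced the static perturbations to one equation, given in Eqs.~(12)--(15) of~\cite{miyamoto}. Its potential vanishes at the critical charge, where the zero mode is constant. First order perturbation theory around this mode gives
\begin{equation}
k_{GL}^2r_+^2=\frac{1-m\tanh^2\alpha}{2m}\left[\int_0^1\frac{\tau^{-2/n}\,d\tau}{(1-\tau/m)\big(2m-(n+2)\tau\big)^2}\right]^{-1},
\end{equation}
where $r_+^n=r_0^n\cosh^2\alpha$. We integrate by parts once and substitute $\tau=(1+h)y/H$. The integral then equals $(nJ_\omega+mL)/[nm(n+2)r_0^nr_+^2]$, and the result coincides with (\ref{kGL}) for every $n\geq3$.

\section{Conclusion and outlook}
\label{conclusion}

We have obtained the complete second order stress energy tensor of charged dilatonic blackfolds with a round transverse sphere and $n\geq3$. All fifteen coefficients are expressed through the thermodynamics and three integrals over the static brane. The tensor joins the neutral AdS/Ricci-flat fluid to the fluids of near extremal D-branes and M-branes, and between them it has terms which conformal symmetry removes at both ends. It also gives the third order sound dispersion and the size of the unstable band near the critical charge.

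Some cases are not covered. For $n=1,2$, which include the D5, NS5 and D6 branes, the series (\ref{series}) overlap and the far region must be matched separately, as is already true without charge~\cite{ccgs}. We have also left out the extrinsic curvature of the worldvolume and external fluxes. Adding the corresponding terms to (\ref{W}), along the lines of~\cite{armas}, would give the leading finite thickness corrections to the thermodynamics of black holes built from these branes.

\end{document}
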